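# Sketching Stable Sets without the Inverse: Certified Accuracy at Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stable set of a saddle of a non-invertible map can have disjoint pieces, closed loops and a fractal closure. We present an algorithm that sketches this set from forward evaluations of a piecewise $C^r$ map. Whenever it returns a sketch, every point drawn is provably within $\varepsilon$ of the stable set, and every point of the stable set is within $\varepsilon$ of a point drawn. Under a transversality condition that permits folds and horseshoes, it uses $\varepsilon^{-D/r+o(1)}$ evaluations, where $D$ is the box dimension of the stable set. When $D$ is smaller than the dimension of the phase space, we prove that no algorithm, even a randomized one, can improve its number of evaluations by more than a constant factor.

## 1. Introduction

The stable manifolds of saddles organize the phase space of a map and often separate its basins of attraction. If the map is not invertible, the points converging to a saddle form a *stable set*, which need not be connected. Two questions arise for any method of drawing it. Can the picture be trusted? And how many evaluations of the map does it take? The second question matters when each evaluation requires solving a differential equation.

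One family of methods extends a curve outwards from the saddle. Kostelich, Yorke and You [2] use local inverses, and the Search Circle algorithm [3] needs only forward iterates. Taylor models [4] give rigorous enclosures when the map is given by a formula. These methods compute finitely many arcs, and do not show that the rest of the stable set lies near those arcs.

The Point-Iterative algorithm of Ganatra and Banerjee [1] scans a grid and bisects between points whose forward iterates diverge. It can therefore find disjoint pieces. Its accuracy rests on a test for lying on opposite sides of the manifold. That test is not proved correct, and its authors report false positives near chaotic attractors.

Set-oriented methods [5–8] replace the map by a graph on small boxes and give convergent outer approximations. A retained box need not be close to the true set, and the standard schemes evaluate the map in every retained box. This takes about $\varepsilon^{-D}$ evaluations for a set of dimension $D$. Surrogate models have been combined with such graphs to obtain probabilistic conclusions [9].

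There are also limits to what is possible. Graça, Zhong and Buescu [10] show that the closure of a global stable manifold cannot be computed uniformly from the system. Bounds on the number of samples are known for level sets of a function [11] and for finite-time reachable sets [12]. Collet [13] gives an upper bound, involving the box dimension, on the length of a description of a hyperbolic attractor. We know of no matching upper and lower bounds for stable sets.

In this paper we give an algorithm that certifies its own output in both directions, and we determine the optimal number of evaluations. It interpolates the map only near the stable set, so that a mesh of size $\varepsilon^{1/r}$ suffices. Adaptive interpolation is used for level sets in [11], the pruning step follows [5, 7], and verification by shadowing follows [14]. The new results are the guarantee for the whole stable set, the cost bound, and a lower bound that holds at each individual map.

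## 2. The Proposed Logic

We work in $\mathbb R^d$ with $d\ge2$; the planar case is $d=2$. After rescaling, the region of interest is $Q=[0,1]^d$. Put $\Omega=[-1,2]^d$. A finite, possibly empty, family of hyperplanes $x_i=\text{(dyadic rational)}$, called *borders*, cuts $\Omega$ into closed pieces.

Fix an integer $r\ge2$ and $M\ge1$. A continuous map $f:\Omega\to\mathbb R^d$ is *admissible* if:

- it is $C^r$ on each piece, with derivatives of orders $1,\dots,r$ bounded in norm by $M$;
- it has a prescribed hyperbolic cycle $P\subset\operatorname{int}Q$, off the borders, with exactly one unstable multiplier.

Zero multipliers are allowed, and $P$ may be a fixed point. The algorithm knows $r$, $M$, the borders and the cycle $P$. It learns everything else by evaluating $f$, and it computes with real numbers.

The stable set and its closure in the region are
$$W=\{z\in\Omega:\ f^k(z)\in Q\text{ for all }k\ge1,\ \operatorname{dist}(f^k(z),P)\to0\},\qquad X=Q\cap\overline W .$$
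If orbits that leave $Q$ never return, $W\cap Q$ is the whole part of the global stable set lying in $Q$.

**Definition.** A finite set $S$ is an *$\varepsilon$-sketch* if every point of $W\cap Q$ is within $\varepsilon$ of $S$, and every point of $S$ is within $\varepsilon$ of $W$.

Let $N(s)$ be the least number of balls of radius $s$ covering $X$. Multiplying $s$ by a fixed factor changes $N(s)$ by a bounded factor. Since $X$ contains a local stable manifold,
$$N(s)\ge c\,s^{-(d-1)}.\tag{1}$$
Throughout, $c$ and $C$ denote positive constants that may depend on the map but not on $\varepsilon$ or $s$.

A *$\delta$-chain* is a sequence $(z_k)_{k\ge0}$ in $Q$ with $|f(z_k)-z_{k+1}|\le\delta$ that runs along the cycle $P$ from some index on. Our plan is to discard the cells from which no chain starts, and then to prove that true orbits follow the remaining chains.

For the second task we need a measure of transversality. For matrices $A=(A_k)_{k\ge0}$, define on $\ell^2(\mathbb N;\mathbb R^d)$
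$$(L_Av)_k=v_{k+1}-A_kv_k,\qquad (L_A^*\xi)_k=\xi_{k-1}-A_k^T\xi_k\quad(\xi_{-1}=0),$$
and put
$$\sigma(A)=\inf_{\|\xi\|=1}\|L_A^*\xi\|.$$
Thus $\sigma(A)>0$ exactly when $L_A$ is onto. Let $\sigma_m(A)\ge\sigma(A)$ be the same infimum over $\xi$ supported in $\{0,\dots,m-1\}$. It is the least singular value of a finite matrix built from $A_0,\dots,A_{m-1}$. Replacing $A$ by $A'$ changes either quantity by at most $\sup_k\|A_k-A_k'\|$.

For $z\in Q$ and $0\le\rho\le1$, let $\mathcal A_\rho(z)$ be the convex hull of the Jacobians $Df(x)$ with $|x-z|\le\rho$, including all one-sided Jacobians on borders. These compact sets depend upper semicontinuously on $(z,\rho)$. Integration along a segment gives
$$f(z+v)-f(z)=Av\quad\text{for some }A\in\mathcal A_{|v|}(z).\tag{2}$$
For a sequence $\mathbf z=(z_k)$, let $\sigma^\rho(\mathbf z)$ be the infimum of $\sigma(A)$ over all choices $A_k\in\mathcal A_\rho(z_k)$.

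### 2.1 The Parameters

A *cell* is a closed cube of a dyadic grid. On a cell $E$ of side $s$ contained in a piece, let $g_E$ be the tensor-product polynomial interpolating $f$ at $r^d$ equally spaced nodes. Let $B_E$ be its Jacobian at the centre. Interpolation reproduces the Taylor polynomial of degree $r-1$, so rescaling to the unit cube gives an explicit $K=K(r,d,M)\ge1$ with
$$|f-g_E|\le Ks^r,\qquad \|Df-B_E\|\le Ks\qquad\text{on }E.\tag{3}$$
We choose $K$ so that (3) also holds when the nodal values have errors up to $s^r$. Put
$$\omega=K+(M+1)\sqrt d,\qquad \kappa=\omega+K,\qquad \Gamma(\alpha)=6(1+M)^3\alpha^{-4}.$$

The algorithm runs in rounds $j=1,2,\dots$, and no parameter is tuned by hand. Round $j$ uses:

1. The threshold $\alpha=1/j$ and the window length $m=\lceil8M^2/\alpha^2\rceil$.
2. The coarse mesh $H$, the fine mesh $h=H^2$, the resolution $\delta=h^r$, and the radius $\rho=\Gamma(\alpha)\kappa\delta$.

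Here $H$ is the largest power of $1/2$ such that the borders are hyperplanes of the $H$-grid, $KH\le\alpha/4$, and $\rho\le\min(\varepsilon,H)$.

### 2.2 The Functions

1. **prune** takes a family of cells of side $s$ and a model $g$ with $|g-f|\le Ks$ on them. Its graph has the cell centres and the points of $P$ as separate vertices. A centre $x$ has an edge to every vertex $x'$ with $|g(x)-x'|\le\omega s$. A point $p\in P$ has a single edge, to $f(p)$. The function retains the cells from which $P$ can be reached. Every path to $P$, continued along $P$, is a $\kappa s$-chain.

2. **enclose** interpolates $f$ on all $H$-cells of $\Omega$ and uses this model to prune the $h$-cells of $Q$. It then interpolates $f$ on the retained $h$-cells. With this second model it splits and prunes at the sides $h/2,h/4,\dots,\delta$. The models have the required accuracy because $H^r\le h$ and $h^r=\delta$. No other evaluations of $f$ are made.

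3. **choose_paths** gives each vertex $x$ of the last graph the weight $\operatorname{dist}(x,P)$. By Dijkstra's algorithm, it assigns successors so that each retained centre follows a path to $P$ of least total weight.

4. **certify** associates with each vertex $z$ a finite $\alpha/4$-dense subset $\mathcal B(z)$ of the convex hull of the matrices $B_E$, over the $H$-cells $E$ within distance $\rho$ of $z$. Its size is bounded in terms of $j,M,d$. By (3),
$$\mathcal B(z)\text{ and }\mathcal A_\rho(z)\text{ are at Hausdorff distance at most }\alpha/2.\tag{4}$$
A vertex $z_0$ with successors $z_1,z_2,\dots$ *passes* if $\operatorname{dist}(z_1,\partial Q)>\rho$ and $\sigma_m(B)\ge2\alpha$ for all choices $B_k\in\mathcal B(z_k)$, $0\le k<m$. A centre is *certified* if it and all its successors pass.

Let $S$ be the set of certified centres. If every retained centre is within $\varepsilon/2$ of $S$, the algorithm returns $S$. Otherwise it starts the next round.

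### 2.3 Special Consideration for Non-Invertible Maps

A fold of $f$ can touch the stable set, and a small perturbation can then create or destroy a component. We use two conditions to exclude such behaviour.

Call $z\in W\cap Q$ *regular* if $f^k(z)\in\operatorname{int}Q$ for all $k\ge1$ and $\sigma^0$ is positive on its orbit. Let $W_{\rm reg}$ be the set of regular points. Let $Y$ be the set of points at which a $\delta$-chain starts for every $\delta>0$. The qualitative condition is $Y\subset\overline{W_{\rm reg}}$.

The quantitative condition concerns the compact set $Z=Q\cap f^{-1}(X)$, which satisfies $f(Z)\subset X\subset Z$.

**Condition (U).** We have $f(Z)\subset\operatorname{int}Q$, and there is $\sigma_*\in(0,1]$ such that $\sigma^0\ge\sigma_*$ on every orbit starting in $Z$.

This is a one-sided form of the linear solvability condition that characterizes structurally stable diffeomorphisms [15, 16]. It allows singular Jacobians. It places no restriction on the dynamics away from $Z$, where there may be non-hyperbolic chaotic attractors.

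### 2.4 The Guarantees

**Theorem 1 (correctness).** *Let $f$ be any admissible map.*

*(a) In every round, the retained cells cover $W\cap Q$, and every certified centre is within $\varepsilon$ of $W$. Any returned set is an $\varepsilon$-sketch.*

*(b) If $Y\subset\overline{W_{\rm reg}}$, the algorithm stops for every $\varepsilon>0$.*

**Theorem 2 (cost).** *Under (U), the algorithm stops for every $\varepsilon>0$. As $\varepsilon\to0$, it uses $O(N(\varepsilon^{1/r}))$ evaluations of $f$ and $O(N(\varepsilon)\log^2(1/\varepsilon))$ other operations. Every $\varepsilon$-sketch has at least $cN(\varepsilon)$ points, so the second bound is optimal up to the logarithms.*

**Theorem 3 (optimality).** *Let $f$ satisfy (U), with its derivatives of orders $1,\dots,r$ bounded by $M-\gamma$ for some $\gamma>0$. Suppose the lower and upper box dimensions of $X$ satisfy*
$$r(d-\overline D)>d-\underline D.\tag{5}$$
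*Consider any adaptive randomized algorithm, which may also query derivatives. Suppose it returns an $\varepsilon$-sketch for $f$ with probability at least $2/3$. Suppose also that it returns a wrong answer with probability at most $1/3$ on each admissible map $f+\varphi$ with $\varphi$ smooth and $\|\varphi\|_{C^r}\le\gamma$. Then, for all small $\varepsilon$, its expected number of queries on $f$ is at least $cN(\varepsilon^{1/r})$, where $c$ does not depend on the algorithm.*

Condition (5) holds whenever $X$ has a box dimension $D<d$. The optimal number of evaluations is then
$$\Theta\big(N(\varepsilon^{1/r})\big)=\varepsilon^{-D/r+o(1)}.$$
The competing algorithm in Theorem 3 may be designed for the particular map $f$, whereas ours knows neither $D$ nor $\sigma_*$. The proofs are in Section 4.

## 3. Examples

### 3.1 Smooth Stable Sets and Disjoint Loops

Let $f$ be smooth. Suppose that $f^n$ sends $z$ into a small local stable manifold $W^s_{\rm loc}$ and is transverse to it at $z$. Then $\sigma^0>0$ on the orbit of $z$.

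To see this, note that along $P$ the equation $L_Av=e$ is solved in $\ell^2$ by summing the stable part forwards and the unstable part backwards. By continuity of $\sigma$, it is also solvable along the orbit of $f^n(z)$. A solution for $k\ge n$ can be altered at time $n$ by any vector tangent to $W^s_{\rm loc}$. A solution for $k\le n$ can be altered at time $n$ by any vector in the image of $Df^n(z)$. Transversality lets us match the two, so $L_A$ is onto.

Now suppose that $f(Z)\subset\operatorname{int}Q$ and that a single $n$ works for all $z\in Z$. Then $\sigma^0$ is continuous and positive on $Z$, so (U) holds. Also $X$ is a compact subset of a smooth hypersurface. In the plane, the optimal cost is therefore $\Theta(\varepsilon^{-1/r})$.

An explicit case, on the square $[-1,1]^2$ with the saddle at the origin, is
$$f(x,y)=\big(x\,q(x,y),\,y/4\big),\qquad q=8\big[(x-\tfrac12)^2+(y-\tfrac34)^2-\mu\big],\qquad\mu=\tfrac1{25}.$$
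The square is mapped into the strip $|y|\le\frac14$, where $q>1$. Hence $X=Z$ consists of the axis $x=0$ and the circle $q=0$, which is disjoint from it. The gradient of $xq$ vanishes on neither, so (U) holds.

For $\mu=0$ the circle shrinks to the point $z_*=(\frac12,\frac34)$. This case shows that some hypothesis is needed for stopping. Suppose a deterministic algorithm stops on this map with $\varepsilon<\frac18$, and that $M$ strictly bounds the derivatives. Some point of the infinite orbit of $f(z_*)$ was not queried. Add to the first component of $f$ a small non-negative bump at that point, vanishing near the queries and the origin. Every orbit starting within $\frac14$ of $z_*$ now enters the part $x>0$ of the strip and leaves the square. The algorithm gives the same output, which is wrong for the new map.

### 3.2 Hénon Map

Let $f(x,y)=(a-x^2+by,\,x)$, let $P$ be either fixed point, and put $B=1+|b|$. Assume $a>(5+2\sqrt5)B^2/4$. If $R$ is slightly larger than the positive root of $R^2=BR+a$, then
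$$a+BR<R^2,\qquad \nu:=2\sqrt{a-BR}>B.$$
Take the region $[-R,R]^2$. An orbit that leaves it has increasing $|x_k|$ from then on and never returns. An orbit that stays satisfies $x_k^2=a+by_k-x_{k+1}$, so $\nu/2\le|x_k|<R$. In particular, $f(Z)$ lies in the interior.

Write $\xi_k=(\phi_k,\psi_k)$ and $(L_A^*\xi)_k=(u_k,u_k')$ along such an orbit. Then
$$\psi_k=b\phi_{k+1}+u'_{k+1},\qquad 2x_k\phi_k+\phi_{k-1}-b\phi_{k+1}=u_k+u'_{k+1}.$$
It follows that $(\nu-B)\|\phi\|\le\sqrt2\,\|L_A^*\xi\|$ and $\|\psi\|\le|b|\,\|\phi\|+\|L_A^*\xi\|$. This proves (U).

For $b\ne0$, the bounded orbits form a hyperbolic horseshoe [17]. Its stable lamination is locally bi-Lipschitz to the product of an interval and a regular Cantor set of box dimension $t\in(0,1)$ [18, Ch. 4], and $W$ is dense in it. The optimal cost is thus $\varepsilon^{-(1+t)/r+o(1)}$. For $b=0$ the Jacobian is singular everywhere, and the same result holds with $t$ the dimension of the Cantor repeller of $x\mapsto a-x^2$.

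### 3.3 Non-Smooth Maps and Poincaré Maps

The piecewise linear normal form considered in [1] has the single border $x=0$. It is admissible for every $r$, with any saddle cycle off the border. Theorem 1(a) applies to it without changing the test when a chaotic attractor is present.

The theorems also apply to a Poincaré map that is defined and $C^r$ on $\Omega$. By the choice of $K$, its values are needed only to accuracy $\delta$.

## 4. Accuracy and Cost of the Sketches

### 4.1 From Finite Tests to True Orbits

The first lemma is a standard localization estimate for banded operators.

**Lemma 1.** *If $\|A_k\|\le M$ for all $k$, then*
$$\sigma(A)\le\inf_{i\ge0}\sigma_m(A_i,A_{i+1},\dots)\le\sigma(A)+M\sqrt{2/m}.$$

*Proof.* If $\xi$ is supported in $[i,i+m)$, then $L_A^*\xi$ is, up to a shift, the corresponding expression for $(A_i,A_{i+1},\dots)$. This gives the first inequality.

Let $\varsigma$ be the middle quantity, and let $\chi^i$ be the indicator of $[i,i+m)$ for $i\in\mathbb Z$. Then $\|L_A^*(\chi^i\xi)\|\ge\varsigma\|\chi^i\xi\|$ for all $\xi$, and
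$$(L_A^*(\chi^i\xi))_k=\chi^i_{k-1}(L_A^*\xi)_k+(\chi^i_{k-1}-\chi^i_k)A_k^T\xi_k .$$
We have $\sum_i\chi^i_k=m$ and $\sum_i(\chi^i_{k-1}-\chi^i_k)^2=2$. Taking $\ell^2$ norms in $(i,k)$ gives $\sqrt m\,\varsigma\|\xi\|\le\sqrt m\,\|L_A^*\xi\|+\sqrt2M\|\xi\|$. ∎

The next lemma says that an error has exponentially little influence at distant times. The decay estimate is of the type proved in [19]. We use the Fan–Glicksberg theorem [20]: on a non-empty compact convex subset of a Hausdorff locally convex space, a set-valued self-map with closed graph and non-empty convex values has a fixed point.

**Lemma 2.** *Let $\mathbf z$ be a chain with errors $e_k=f(z_k)-z_{k+1}$, and let $\alpha,\rho\in(0,1]$. Suppose $\sigma^\rho(\mathbf z)\ge\alpha$ and $\Gamma(\alpha)\max_k|e_k|\le\rho$. Put $\lambda=(1-\alpha^2/(1+M)^2)^{1/2}$. Then $f$ has an orbit $(y_k)$ in $\Omega$ with*
$$|y_k-z_k|\le\Gamma(\alpha)\,w_k,\qquad w_k=\max_l\lambda^{|k-l|}|e_l| .$$
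*In particular, $\operatorname{dist}(y_k,P)\to0$.*

*Proof.* Put $b=1+M$ and $\theta=\lambda^2\ge3/4$. Fix $A\in\mathcal K=\prod_k\mathcal A_\rho(z_k)$. The operator $T=L_AL_A^*$ is block tridiagonal, and $\alpha^2\le T\le b^2$. Therefore
$$T^{-1}=b^{-2}\sum_{n\ge0}(I-T/b^2)^n.$$
The $n$-th power has norm at most $\theta^n$, and its $(k,l)$ block vanishes for $|k-l|>n$. So the $(k,l)$ block of $T^{-1}$ has norm at most $\alpha^{-2}\theta^{|k-l|}$. That of $L_A^*T^{-1}$ has norm at most $b\alpha^{-2}\theta^{|k-l|-1}$.

Set $v(A)=L_A^*T^{-1}e$, so that $L_Av(A)=e$. Since $|e_l|\le\lambda^{-|k-l|}w_k$,
$$|v_k(A)|\le\frac{b}{\alpha^2\theta}\cdot\frac{1+\lambda}{1-\lambda}\,w_k\le\frac{16\,b^3}{3\,\alpha^4}\,w_k\le\Gamma(\alpha)w_k\le\rho .$$

Give $\mathcal K$ the product topology. Each $v_k(A)$ is continuous, because the series converges uniformly and each term of $v_k(A)$ is a polynomial in finitely many $A_l$. Define
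$$\Phi(A)=\{A'\in\mathcal K:\ A_k'v_k(A)=f(z_k+v_k(A))-f(z_k)\text{ for all }k\}.$$
Its values are convex, and non-empty by (2). Its graph is closed. At a fixed point $A\in\Phi(A)$, the equation $L_Av(A)=e$ says that $y_k=z_k+v_k(A)$ is an orbit. Finally, $w_k\to0$ because only finitely many errors are non-zero. ∎

### 4.2 Accuracy of the Plots

*Proof of Theorem 1(a).* Suppose that the cells of side $s$ given to **prune** include all those meeting $W\cap Q$. If $z$ and $f(z)$ lie in cells with centres $x$ and $x'$, then
$$|g(x)-x'|\le Ks+(M+1)\sqrt d\,s/2\le\omega s.$$
Similarly, $x$ has an edge to $p\in P$ when $|f(z)-p|\le s$. Thus every orbit in $W\cap Q$ gives a path to $P$. By induction over the scales, no cell meeting $W\cap Q$ is discarded.

Let $\mathbf z$ be the chosen $\kappa\delta$-chain from a certified centre. By (4), every choice $A_k\in\mathcal A_\rho(z_k)$ has $\sigma_m\ge3\alpha/2$ on every window. Since $M\sqrt{2/m}\le\alpha/2$, Lemma 1 gives $\sigma^\rho(\mathbf z)\ge\alpha$. Lemma 2 gives an orbit within $\rho$ of $\mathbf z$ that converges to $P$. The boundary test keeps it in $Q$ for $k\ge1$. Hence $\operatorname{dist}(z_0,W)\le\rho\le\varepsilon$.

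A $\delta$-cell has radius $\sqrt d\,\delta/2\le\varepsilon/2$. The stopping rule therefore puts all of $W\cap Q$ within $\varepsilon$ of $S$. ∎

*Proof of Theorem 1(b).* As $j\to\infty$, the numbers $\alpha,\delta,\rho$ tend to zero. A limit of starting points of chains whose errors tend to zero belongs to $Y$. So for large $j$, every retained centre is within $\varepsilon/8$ of $Y$.

Choose finitely many regular points whose $\varepsilon/8$-balls cover $Y$. It suffices to show that, for each such point $u_0$ and all large $j$, the centre $z_0$ of a cell containing $u_0$ is certified.

The orbit $\mathbf u$ of $u_0$ approaches $P$ exponentially. It gives a path from $z_0$ of length $O(\log(1/\delta))$ and weight at most $\sum_k\operatorname{dist}(u_k,P)+o(1)$. The chosen chain $\mathbf z$ has no greater weight. Its errors tend to zero, so $z_k\to u_k$ for each fixed $k$. Consequently, for every $n$,
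$$\limsup_{j\to\infty}\sum_{k\ge n}\operatorname{dist}(z_k,P)\le\sum_{k\ge n}\operatorname{dist}(u_k,P).$$
For large $n$, both sequences thus stay close to $P$ after time $n$. They follow the cycle in the same phase, since $z_n\to u_n$ and the errors are small. Hence $\sup_k|z_k-u_k|\to0$.

The points $u_k$, $k\ge1$, stay a fixed distance from $\partial Q$, so the boundary tests eventually hold. The Jacobian is continuous near $P$, and $\mathcal A$ is upper semicontinuous at the finitely many $u_k$ that are not near $P$. So $\mathcal A_\rho(z_k)$ lies within $o(1)$ of $\mathcal A_0(u_k)$, uniformly in $k$. Eventually $\sigma^\rho(\mathbf z)\ge\sigma^0(\mathbf u)/2\ge5\alpha/2$. By Lemma 1 and (4), every vertex of $\mathbf z$ then passes. ∎

### 4.3 The Number of Evaluations

Condition (U) concerns true orbits in $Z$. We first show that it controls all chains.

**Lemma 3.** *Under (U), there are $\eta,\beta,\delta_0,C_0>0$ such that every $\delta$-chain with $\delta\le\delta_0$ satisfies:*

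1. $\sigma^\eta(\mathbf z)\ge\sigma_*/2$;
2. $\operatorname{dist}(z_k,\partial Q)\ge\beta$ *for $k\ge1$;*
3. $\operatorname{dist}(z_0,W)\le C_0\delta$.

*Proof.* We claim that for small $\eta$, properties 1 and 2 hold for every $\eta$-chain that stays within $\eta$ of $Z$.

Fix $m_0$ with $M\sqrt{2/m_0}\le\sigma_*/4$. Suppose that, for arbitrarily small $\eta$, such a chain had a window and a choice of matrices with $\sigma_{m_0}<3\sigma_*/4$. A subsequence would converge to an orbit segment in $Z$, with matrices from $\mathcal A_0$ and $\sigma_{m_0}\le3\sigma_*/4$. This contradicts (U). Lemma 1 now gives property 1. For $k\ge1$, the point $z_k$ is within $(M+1)\eta$ of the compact set $f(Z)\subset\operatorname{int}Q$, which gives property 2. Fix such $\eta\le1$ and $\beta$.

By compactness there is $\eta'>0$ with the following property: if $z\in Q$ and $f(z)$ is within $\eta'$ of both $Q$ and $W$, then $z$ is within $\eta$ of $Z$. Put $C_0=\Gamma(\sigma_*/2)$, and choose $\delta_0$ with $(C_0+1)\delta_0\le\min(\eta,\eta',\beta/2)$.

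We show by backward induction that a $\delta$-chain stays within $\eta$ of $Z$. Its late points lie in $P\subset Z$. Suppose all points after $z_k$ are within $\eta$ of $Z$. The claim and Lemma 2, applied to this tail, give $\operatorname{dist}(z_{k+1},W)\le C_0\delta$. So $f(z_k)$ is within $(C_0+1)\delta$ of $W$ and within $\delta$ of $Q$. Hence $z_k$ is within $\eta$ of $Z$.

The claim and Lemma 2, applied to the whole chain, give all three properties. ∎

*Proof of Theorem 2.* Suppose $j\ge5/\sigma_*$, $\kappa\delta\le\delta_0$ and $\rho<\min(\eta,\beta)$. By Lemma 3 and (4), every matrix tested has $\sigma_m\ge\sigma_*/2-\alpha/2\ge2\alpha$, and every boundary test holds. All retained centres are certified, and the algorithm stops.

For fixed $\varepsilon$ these inequalities hold for large $j$. For small $\varepsilon$ they hold already at $j_0=\lceil5/\sigma_*\rceil$. In each round $j\le j_0$, the choice of $H$ gives $c\varepsilon\le\delta\le\varepsilon$.

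Let $\varepsilon$ be small. By Lemma 3, a centre retained at side $s\le h$ lies within $C_0\kappa s$ of $W$. It therefore lies within $Cs$ of $X\cup\partial Q$. By (1), the number of retained cells is at most
$$C\big(N(s)+s^{-(d-1)}\big)\le C'N(s).$$
A round thus makes $O(H^{-d}+N(h))$ evaluations. Since $H^{-d}=h^{-d/2}\le h^{-(d-1)}$, this is $O(N(h))=O(N(\varepsilon^{1/r}))$.

The first graph has $O(h^{-d})$ vertices, and $h^{-d}\le\delta^{-(d-1)}=O(N(\varepsilon))$. There are $O(\log(1/\varepsilon))$ further graphs, each with $O(N(\varepsilon))$ vertices of bounded out-degree. Locating a cell in a sorted list costs $O(\log(1/\varepsilon))$. Since $j\le j_0$ and $\varepsilon/\delta$ is bounded, the certification and stopping tests need a bounded number of operations and look-ups per vertex. Including Dijkstra's algorithm, the total is $O(N(\varepsilon)\log^2(1/\varepsilon))$.

Finally, the closed $\varepsilon$-balls around any sketch $S$ cover $X\setminus\partial Q$. Hence $N(\varepsilon)\le|S|+C\varepsilon^{-(d-1)}$. They also cover a local stable manifold, so $|S|\ge c\varepsilon^{-(d-1)}$. Together these give $|S|\ge cN(\varepsilon)$. ∎

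### 4.4 The Number of Evaluations Cannot Be Reduced

We construct many disjoint balls, in each of which a hidden perturbation moves the stable set. The difficulty is that an orbit may return to the ball, and the later visits could undo the effect of the first. The decay in Lemma 2 controls this.

*Proof of Theorem 3.* Fix a smooth function $0\le\psi\le1$, supported in the open unit ball, with $\psi(0)=1$. Put $t=4\varepsilon$ and $\ell=(C_1\varepsilon)^{1/r}$, where $C_1\ge1$ satisfies $8M\|\psi\|_{C^r}\le\gamma C_1$. As $\varepsilon\to0$, we have $t/\ell\to0$.

**Step 1: many points at distance $t$ from $W$.** A maximal $10\ell$-separated subset of $X$ has at least $N(10\ell)$ points. Remove the $O(\ell^{-(d-1)})$ points within $3\ell$ of $\partial Q$. The $10\ell$-balls around the others still cover a fixed local stable manifold, so at least $c\ell^{-(d-1)}$ points remain. The remaining points are therefore a fixed fraction of the original ones, and there are at least $cN(\ell)$ of them.

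The balls of radius $\ell$ around them are disjoint. Call such a ball *full* if all its points are at distance less than $t$ from $W$. Full balls lie in the $t$-neighbourhood of $X$. Comparing volumes, there are at most $N(t)(2t/\ell)^d$ of them. By (5),
$$\frac{t^dN(t)}{\ell^dN(\ell)}\le\varepsilon^{\,d-\overline D-(d-\underline D)/r-o(1)}\longrightarrow0.$$
So at least $cN(\ell)$ balls are not full. By continuity, each of these contains a point $y$ with $\operatorname{dist}(y,W)=t$.

These points $y$ are at least $8\ell$ apart and at least $2\ell$ from $\partial Q$. For each, choose $z\in W\cap Q$ with $|z-y|\le2t$.

**Step 2: removing early returns.** Let $\Gamma$ and $\lambda$ be the constants of Lemma 2 for $\alpha=\sigma_*/4$. Fix an integer $\tau$, at least the period of $P$, with $8M\Gamma\lambda^\tau\le1$. Let $F$ be the set of points of $Z$ with period at most $\tau$. We claim that $F$ is finite and that
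$$|f^k(x)-x|\ge c\operatorname{dist}(x,F)\qquad(x\in Z,\ 1\le k\le\tau).\tag{6}$$

Let $q\in Z$ satisfy $f^k(q)=q$, and choose $A_i\in\mathcal A_0(f^i(q))$ periodically in $i$. If $A_{k-1}\cdots A_0$ had the eigenvalue $1$, the equation $\xi_{i-1}=A_i^T\xi_i$ would have a non-zero periodic solution. Truncating it after more and more periods keeps $\|L_A^*\xi\|$ bounded while $\|\xi\|\to\infty$. This contradicts (U).

By compactness, the matrices $A_{k-1}\cdots A_0-I$ are uniformly invertible for all choices from slightly larger sets $\mathcal A_\rho(f^i(q))$. Applying (2) along the orbit gives $|f^k(x)-x|\ge c|x-q|$ for $x\in Z$ near $q$. The fixed points of $f^k$ in $Z$ are thus isolated, and compactness of $Z$ proves the claim.

If $f^k(z)\in B(y,\ell)$ for some $1\le k\le\tau$, then $|f^k(z)-z|\le3\ell$. By (6), $y$ is within $C\ell$ of $F$, where we may take $C\ge2$. Discard the boundedly many points $y$ within $C\ell$ of $F$. For those remaining, $B(y,\ell)$ avoids $P$ and the points $f(z),\dots,f^\tau(z)$.

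**Step 3: the perturbation.** For each remaining $y$, define
$$f_y(x)=f(x)+\psi\big((x-y)/\ell\big)\,\big(f(z)-f(y)\big).$$
Since $|f(z)-f(y)|\le8M\varepsilon$, we have $\|f_y-f\|_{C^r}\le\gamma$ and $\|Df_y-Df\|=O(t/\ell)$. So $f_y$ is admissible.

Follow the orbit of $z$ for a very long time and then jump to $P$. This gives a chain for $f$ with arbitrarily small error, to which Lemma 3 applies. Replace its first point $z$ by $y$. Since $f_y(y)=f(z)$, the result is a chain for $f_y$ with errors
$$e_k=0\quad(k\le\tau),\qquad |e_k|\le8M\varepsilon\quad(k>\tau).$$

For small $\varepsilon$ we have $\mathcal A_{\eta/2}(y)\subset\mathcal A_\eta(z)$ and $\|Df_y-Df\|\le\sigma_*/4$. Hence this chain has $\sigma^{\eta/2}\ge\sigma_*/4$ with respect to $f_y$. Lemma 2 gives an orbit of $f_y$ that converges to $P$ and is $O(\varepsilon)$-close to the chain, so it stays in $Q$. Its initial point $y'$ satisfies
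$$|y'-y|\le\Gamma\lambda^\tau\cdot8M\varepsilon\le\varepsilon.$$

Thus $y'$ lies in the stable set of $f_y$, and $\operatorname{dist}(y',W)\ge3\varepsilon$. An $\varepsilon$-sketch for $f_y$ has a point within $\varepsilon$ of $y'$, and that point is at least $2\varepsilon$ from $W$. So no set is an $\varepsilon$-sketch for both $f$ and $f_y$.

**Step 4: counting queries.** Run the algorithm on $f$ and on $f_y$ with the same random choices. Suppose the run on $f$ returns a correct sketch without querying $B(y,\ell)$. Then the run on $f_y$ is identical and returns a wrong answer. This event has probability at most $1/3$.

The run on $f$ therefore queries $B(y,\ell)$ with probability at least $2/3-1/3=1/3$. There are at least $cN(\ell)$ such balls, and they are disjoint. Summing over them gives at least $c'N(\varepsilon^{1/r})$ queries in expectation. ∎

## 5. Conclusion

We have given an algorithm that sketches stable sets from forward evaluations and returns only correct sketches, for smooth and piecewise smooth maps, invertible or not. Under uniform transversality, and when the stable set has box dimension $D<d$, its cost $\varepsilon^{-D/r+o(1)}$ is optimal up to a constant factor at each map. Its remaining work is nearly linear in the size of the picture.

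The results assume that the saddle and a derivative bound are known. They give no cost bound when (U) fails, and no lower bound when $X$ has full dimension. The algorithm has not been implemented, and we have not verified (U) at the parameter values plotted in [1].

## Appendix

The pseudocode below combines the functions of Section 2.2.

```
sketch_stable_set(f, P, r, M, eps):
  for j = 1, 2, ...:
    set alpha, m, H, h, delta, rho as in Section 2.1
    g <- interpolants of f on all H-cells of Omega
    cells <- prune(all h-cells of Q, g)
    g <- interpolants of f on cells
    for s = h/2, h/4, ..., delta:
      cells <- prune(subcells of side s of cells, g)
    successors <- choose_paths(last graph)
    S <- certify(successors)
    if every centre of cells is within eps/2 of S:
      return S
```
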